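# Sharp Borel–Cantelli laws for cusp excursions on homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a semisimple Lie group and $\Gamma$ an irreducible non-uniform lattice. Kleinbock and Margulis proved that neighborhoods of infinity in $G/\Gamma$ form a Borel–Cantelli family for split diagonalizable elements of $G$, and more generally for exponentially divergent sequences. We prove the same for every element with unbounded adjoint powers. This includes all unipotent flows, with no monotonicity assumption on the targets. For lattices of $\mathbb Q$-rank one we determine all sequences in $G$ for which the law holds. In real rank one these are the sequences satisfying the exponential divergence condition for a single exponent, the volume entropy.

## §1. Introduction

**1.1.** We start from a theorem of D. Kleinbock and G. Margulis which contains both Sullivan's logarithm law [Su] and the Khinchin–Groshev theorem.

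Throughout, $G$ is a connected semisimple Lie group without compact factors, $\Gamma$ is an irreducible non-uniform lattice, and $\mu$ is the invariant probability measure on $X=G/\Gamma$. The metric on $X$ comes from a right invariant Riemannian metric on $G$. We fix a point $o$ in the symmetric space of $G$, denote its stabilizer by $K$, and put $\|g\|=d(o,go)$.

For $\Delta:X\to\mathbb R$ write $A(z)=\{x:\Delta(x)\ge z\}$ and $\Phi(z)=\mu(A(z))$. Following [KM], call $\Delta$ a *DL function* if it is uniformly continuous and, for some $c,\delta>0$,
$$\Phi(z+\delta)\ge c\,\Phi(z)>0\qquad(z\ge0).$$
The distance from a fixed point is an example. The family $\mathcal B(\Delta)=\{A(z)\}$ is *Borel–Cantelli* for a sequence $F=\{f_t\}\subset G$ if, whenever $\sum_t\Phi(r_t)=\infty$, almost every $x$ satisfies $\Delta(f_tx)\ge r_t$ for infinitely many $t$. If the series converges, almost no $x$ does so.

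**Theorem** ([KM, Theorems 1.8 and 4.3], with the erratum). *Let $\Delta$ be a DL function, and suppose that*
$$\sup_t\sum_s e^{-\beta\|f_sf_t^{-1}\|}<\infty\quad\text{for every }\beta>0.\tag{ED}$$
*Then $\mathcal B(\Delta)$ is Borel–Cantelli for $F$. Moreover, if $\sum_t\Phi(r_t)=\infty$, then for some $c>0$ and almost every $x$,*
$$c\le\liminf_{N\to\infty}R_N(x)\le\limsup_{N\to\infty}R_N(x)\le\frac1c,\qquad R_N(x)=\frac{\#\{t\le N:\Delta(f_tx)\ge r_t\}}{\sum_{t\le N}\Phi(r_t)}.\tag{1.1}$$

In particular this applies to the powers of a nontrivial split diagonalizable element [KM, Theorem 1.7]. Our aim is to find out what must really be assumed about $F$.

**1.2.** The powers of a unipotent element never satisfy (ED), and this case has received much attention.

Athreya and Margulis proved the logarithm law for unipotent flows on the space of lattices [AM1], and in general up to an undetermined constant [AM2]. Kelmer and Mohammadi [KMo] treated products of copies of $SL_2(\mathbb R)$ and $SL_2(\mathbb C)$. They noted that for arithmetic lattices their proof gives the Borel–Cantelli property for the distance function. Yu [Y] extended the method to real hyperbolic manifolds.

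The most general results known to us are those of Kelmer and Yu [KY1], building on [K]. They prove the logarithm law for every unbounded flow. They obtain the finer Borel–Cantelli property, for arbitrary $K$-invariant targets, in two situations:

- matrix coefficients along the flow are $O(|t|^{-1-\varepsilon})$;
- $G$ is locally isomorphic to $SO(d+1,1)$ or $SU(d,1)$, $d\ge2$, and the targets are either monotone or of measure $O(1/t)$.

The first condition fails for horocycle flows and for the flow $I+tE_{13}$ in $SL_3(\mathbb R)$. For groups without property (T) it can also fail because of small eigenvalues. For neighborhoods of infinity we remove all these restrictions.

**1.3. Theorem.** *Let $f\in G$ be such that $\{\operatorname{Ad}f^t\}_{t\ge1}$ is unbounded, and let $\Delta$ be a DL function. Then $\mathcal B(\Delta)$ is Borel–Cantelli for $\{f^t\}$, and (1.1) holds whenever $\sum_t\Phi(r_t)=\infty$.*

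The hypothesis is necessary, since otherwise $\Delta$ is bounded on every orbit.

The numbers $r_t$ are arbitrary, so the theorem applies along any set of times. For example, if $\Phi(z)\asymp e^{-kz}$ for $z\ge0$ and $n_1<n_2<\dots$ are positive integers, then almost everywhere
$$\limsup_{t\to\infty}\frac{k\,\Delta(f^{n_t}x)-\log t}{\log\log t}=1 .$$

For general sequences, the right condition concerns the action on a boundary of $G$.

**1.4. Definition.** Let $Q$ be a parabolic subgroup and $\nu$ the $K$-invariant probability measure on $G/Q$. The sequence $F$ is *sparse on $G/Q$* if there are pairwise disjoint Borel sets $E_t\subset G/Q$ with $\inf_t\nu(f_tE_t)>0$.

The term is borrowed from harmonic analysis, cf. [H]. We say that $\Gamma$ has *$\mathbb Q$-rank one* if $G$ has real rank one, or if $\Gamma$ is arithmetic and comes from a group of $\mathbb Q$-rank one.

**1.5. Theorem.** *Let $\Gamma$ have $\mathbb Q$-rank one, and let $P$ be the parabolic subgroup of a cusp. For any sequence $F$ in $G$ the following are equivalent:*

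*(i) $\mathcal B(\Delta)$ is Borel–Cantelli for $F$ for some DL function $\Delta$;*

*(ii) the same holds for every DL function;*

*(iii) $F$ is sparse on $G/P$.*

*In that case $\sum_t\Phi(r_t)=\infty$ implies $\limsup_N R_N(x)\ge c>0$ almost everywhere.*

Thus the law holds for any enumeration of a discrete subgroup which has a wandering set of positive measure in $G/P$. An example is the unipotent subgroup $\mathbb Z^d\subset SL_2(\mathbb R)^d$, acting on a Hilbert modular quotient.

In real rank one the criterion takes the form of (ED).

**1.6. Theorem.** *Let $G$ have real rank one, let $h$ be the volume entropy of its symmetric space, and let $\Delta$ be a DL function. Then $\mathcal B(\Delta)$ is Borel–Cantelli for $F$ if and only if*
$$\sup_t\sum_s e^{-h\|f_sf_t^{-1}\|}<\infty.\tag{1.2}$$

For an infinite discrete subgroup, (1.2) says that the Poincaré series converges at $h$. It therefore holds for Schottky groups, whereas (ED) forces subexponential growth. If $G=PSL_2(\mathbb R)$ and the points $f_t^{-1}o$ are separated, (1.2) is Carleson's condition [C] for them to form an interpolating sequence for $H^\infty$.

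In higher rank, lower bounds on the distances $\|f_sf_t^{-1}\|$ cannot explain Theorem 1.3.

**1.7. Theorem.** *Let $X=SL_n(\mathbb R)/SL_n(\mathbb Z)$, $n\ge3$, and $\Delta(\Lambda)=-\log\min_{0\ne v\in\Lambda}\|v\|$.*

*(a) $\mathcal B(\Delta)$ is Borel–Cantelli for $F$ if and only if $F$ is sparse on $\mathbb P^{n-1}(\mathbb R)$.*

*(b) Let $n=3$ and $f=I+E_{13}$. There are commuting unipotent elements $f_t$ with $\|f_sf_t^{-1}\|\ge\|f^{s-t}\|$ for all $s,t$, such that $\mathcal B(\Delta)$ is not Borel–Cantelli for $\{f_t\}$.*

**1.8.** As in [AM1] and [KMo], we replace the targets by incomplete Eisenstein series and estimate second moments. Spectral bounds for these moments are given in [KMo] and [Y], and recently, for arbitrary sets and all non-uniform lattices in $SO(n,1)$, in [KY2].

We do not use the spectral decomposition. Instead we use the classical expansion of the constant term over Bruhat cells [MW, II.1.7], in which every term is nonnegative. The open cell is controlled by a scaling identity, which plays the role of Sullivan's disjoint horoballs. Cells inside proper parabolic subgroups disappear once a small set of directions is discarded. The remaining cells are controlled by intertwining integrals at a suitably chosen parameter.

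In §2 we replace the targets by Eisenstein series, and in §3 we estimate their constant terms. Theorems 1.3, 1.5, 1.6 and 1.7 are proved in §§4, 5, 6 and 7 respectively. Open questions are collected in §8.

## §2. DL functions and reduction theory

**2.1.** A DL function satisfies, for every compact $\Omega\subset G$ and every $D>0$,
$$\sup_{g\in\Omega,\ x\in X}|\Delta(gx)-\Delta(x)|<\infty,\qquad \Phi(z+D)\gg_D\Phi(z)\quad(z\in\mathbb R).\tag{2.1}$$
Hence our conclusions are unaffected when $\Delta$ is replaced by a DL function at bounded distance from it. They are also unaffected by lifting $\Delta$ to a finite cover.

The center of $G$ acts on $X$ through a finite group (see [KM, §4.3]). Taking the maximum over its orbits, we may assume that $\Delta$ descends to $\operatorname{Ad}G/\operatorname{Ad}\Gamma$.

By the arithmeticity theorem [M, Chapter IX] we may therefore assume that $G=\mathbf G(\mathbb R)$ and $\Gamma\subset\mathbf G(\mathbb F)$, where $\mathbf G$ is simply connected and almost $\mathbb F$-simple, and one of the following holds:

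- $\mathbb F=\mathbb R$ and $G$ has real rank one;
- $\mathbb F=\mathbb Q$ and $\Gamma$ is arithmetic.

Let $l\ge1$ be the $\mathbb F$-rank of $\mathbf G$.

**2.2.** We use the structure theory of [BT]. Let $\mathbf P$ be a minimal $\mathbb F$-parabolic subgroup with unipotent radical $\mathbf U$, and let $P,U$ be their groups of real points. Let $\mathfrak a$ be the real Lie algebra of a maximal $\mathbb F$-split torus of $\mathbf P$.

We regard $\mathbb F$-characters of $\mathbf P$ as linear forms on $\mathfrak a$, and denote by $L\subset P$ the common kernel of their absolute values. Then $P=\exp(\mathfrak a)L$ and $L=MU$, where $M$ is the centralizer of $\mathfrak a$ in $L$.

The root system of $\mathfrak a$ is irreducible. Denote by $\Sigma^+$ the set of indivisible positive roots, by $\alpha_1,\dots,\alpha_l$ the simple roots, and by $s_1,\dots,s_l$ the simple reflections. Let $W$ be the Weyl group, represented in $\mathbf G(\mathbb F)$, and $w_0$ its longest element. Let $\mathfrak a^+$ be the closed positive chamber, and $2\rho$ the sum of all positive roots with multiplicities. By irreducibility, a nonzero dominant form is positive on $\mathfrak a^+\smallsetminus\{0\}$.

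Define $H:G\to\mathfrak a$ by $g\in K\exp(-H(g))L$. Then $H(gp)=H(g)+H(p)$ for $p\in P$. Up to a constant, the invariant measure on $G/L$ is
$$\int_{G/L}\varphi=\int_K\int_{\mathfrak a}\varphi(k\exp(-z))\,e^{-2\rho(z)}\,dz\,dk.\tag{2.2}$$
Its invariance gives, for Borel sets $E\subset G/P$,
$$\nu(gE)=\int_Ee^{2\rho(H(gk))}\,d\nu(kP).\tag{2.3}$$

The absolute simple roots restricting to $\alpha_i$ form one Galois orbit in the Dynkin diagram. Let $\chi_i$ be the sum of the corresponding fundamental weights. The $\chi_i$ form a basis of the group of $\mathbb F$-characters of $\mathbf P$. Moreover, $\chi_i(\alpha_j^\vee)$ is zero for $j\ne i$ and positive for $j=i$.

The character $2\rho$ is the sum of all absolute positive roots minus the sum of those of the Levi factor. Its pairing with an absolute simple coroot outside the Levi factor is therefore at least $2$. Hence
$$\rho-\chi_i\ \text{ is dominant, and is nonzero if } l\ge2.\tag{2.4}$$

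Let $V_i$ be the complex irreducible representation with highest weight $\chi_i$. Give it a $K$-invariant Hermitian norm, and let $v_i$ be a unit highest weight vector. The maximal $\mathbb F$-parabolic subgroup $\mathbf Q_i$, generated by $\mathbf P$ and the $s_j$ with $j\ne i$, acts on $v_i$ through $\chi_i$. Thus
$$\|gv_i\|=e^{-\chi_i(H(g))}.\tag{2.5}$$
A Galois orbit meets every component of the Dynkin diagram, so the Lie algebra $\mathfrak g$ acts faithfully on $V_i$.

**2.3.** Reduction theory ([Bo, §§13, 15], and [GR] in real rank one) provides $q_1,\dots,q_J\in\mathbf G(\mathbb F)$ and $a_0\in\mathfrak a$ such that the groups $\Gamma_j=q_j\Gamma q_j^{-1}$ have the following properties.

- (R1) $\Gamma_j\cap P$ is a uniform lattice in $L$, and $\Gamma_j\cap U$ is a uniform lattice in $U$.
- (R2) Every point of $X$ has the form $gq_j\Gamma$ with $H(g)\in a_0+\mathfrak a^+$.
- (R3) For each $a\in\mathfrak a$, the number of $\gamma\in\Gamma_j/(\Gamma_j\cap P)$ with $H(g\gamma)\in a+\mathfrak a^+$ is bounded uniformly in $g$. This is the Siegel property.

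For $\varphi\ge0$ on $G/L$ define the incomplete Eisenstein series
$$\Theta_j\varphi(gq_j\Gamma)=\sum_{\gamma\in\Gamma_j/(\Gamma_j\cap P)}\varphi(g\gamma).$$
The map $\Theta_j$ commutes with $G$, and $\mu(\Theta_j\varphi)$ is a constant multiple of $\int\varphi$.

Fix a norm on $\mathfrak a$ and a function $\omega\in C_c^\infty(\mathfrak a)$ with $0\le\omega\le1$ and $\omega=1$ on the unit ball. Choose a lattice $\mathcal L\subset\mathfrak a$ such that $\mathcal A=a_0+(\mathcal L\cap\mathfrak a^+)$ is $1$-dense in $a_0+\mathfrak a^+$. For $a\in\mathfrak a$ and $Z\subset\mathcal A$ put
$$\psi_a(g)=\omega(H(g)-a),\qquad \psi_Z=\sum_{a\in Z}\psi_a .$$
By (2.2) and (R3),
$$\int\psi_a=e^{-2\rho(a)}\int\psi_0,\qquad \psi_{\mathcal A}\ll1,\qquad \Theta_j\psi_{\mathcal A}\ll1.\tag{2.6}$$

**2.4. Lemma.** *For a DL function $\Delta$ there is $D>0$ with the following property. For every $z\in\mathbb R$ there are $Z_1,\dots,Z_J\subset\mathcal A$ such that, uniformly in $z$,*
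$$1_{A(z)}\le\sum_j\Theta_j\psi_{Z_j}\ll1_{A(z-D)}.$$
*In particular $\sum_j\int\psi_{Z_j}\asymp\Phi(z)$.*

*Proof.* By (R1), $L=\Omega_0(\Gamma_j\cap P)$ with $\Omega_0$ compact. The sets $\exp(-a)\Omega_0\exp(a)$, $a\in\mathcal A$, are uniformly bounded. Thus the support of $\Theta_j\psi_a$ lies in $\Omega\exp(-a)q_j\Gamma$ for a fixed compact set $\Omega$. By (2.1), the oscillation of $\Delta$ on this support is at most a constant $D$.

Let $Z_j$ consist of those $a$ for which the support meets $A(z)$. The first inequality follows from (R2), and the second from (2.6). ∎

## §3. Constant terms and Bruhat cells

**3.1.** Fix a cusp and omit its index. Write $\Gamma_L=\Gamma\cap P$ and $\Gamma_U=\Gamma\cap U$. Normalize (2.2) so that $\mu(\Theta\varphi)=\int\varphi$, and put $\mu_a=\int\psi_a$. Compact homogeneous spaces carry their invariant probability measures.

For a function $\zeta$ on $X$ let $\zeta^L(g)=\int_{L/\Gamma_L}\zeta(g\ell\Gamma)\,d\ell$. Unfolding gives
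$$\int_X\Theta\varphi\cdot\zeta\,d\mu=\int_{G/L}\varphi\,\zeta^L.\tag{3.1}$$
The Bruhat decomposition partitions $\Gamma$ into the sets $\Gamma(w)=\Gamma\cap\mathbf U(\mathbb F)w\mathbf P(\mathbb F)$. Accordingly,
$$(\Theta\varphi)^L=\sum_{w\in W}T_w\varphi,\qquad T_w\varphi(g)=\int_{L/\Gamma_L}\sum_{\gamma\in\Gamma(w)/\Gamma_L}\varphi(g\ell\gamma)\,d\ell.\tag{3.2}$$
The operators $T_w$ are positive and commute with $G$, and $T_e$ is the identity.

The space $L/\Gamma_L$ is fibered by compact $U$-orbits. So $T_w\varphi(g)$ is the average over $\ell\in L/\Gamma_L$ of $T'_w\varphi(g\ell)$, where
$$T'_w\varphi(g)=\int_{U/\Gamma_U}\sum_{\gamma\in\Gamma(w)/\Gamma_L}\varphi(gu\gamma)\,du.\tag{3.3}$$

Call $w$ *degenerate* if some simple reflection is missing from its reduced expressions. Call it *intermediate* if it is neither degenerate nor equal to $w_0$. Intermediate elements exist only when $l\ge2$, and then $\mathbb F=\mathbb Q$.

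**3.2.** We need a theorem of R. Shi on translates of compact $U$-orbits. Let $\mathfrak a_{\mathbb R}\supset\mathfrak a$ be the Lie algebra of a maximal $\mathbb R$-split torus of $P$, identified with its dual by the Killing form. Let $\mathfrak c$ be the open cone of linear combinations, with all coefficients positive, of the roots of $\mathfrak a_{\mathbb R}$ in $\operatorname{Lie}U$. Fix $b$ in the interior of $\mathfrak a^+$.

By [Sh, Theorems 1.2 and 1.6] there is $\delta>0$ with the following property. For $\zeta\in C_c^\infty(X)$, $y\in\mathfrak c$ and $x\in X$ with $Ux$ compact, the mean of $\zeta$ over $\exp(y)Ux$ is
$$\mu(\zeta)+O(e^{-\delta\tau(y)}),\qquad\tau(y)=\sup\{t\ge0:y-tb\in\mathfrak c\}.$$
The implied constant depends on $\zeta$, and is uniform in $y$ and in $x\in L\Gamma/\Gamma$. The spectral gap assumed in [Sh] is provided by [KM, Theorem 1.12].

**Lemma.** *There is $\eta\in(0,\frac12)$ such that for $\zeta\in C_c^\infty(X)$ and $z\in\mathfrak a$,*
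$$|\zeta^L(\exp(-z))-\mu(\zeta)|\ll_\zeta\sum_ie^{\eta\chi_i(z)}.$$

*Proof.* Put $y=-z$. We may assume $R=\min_i\chi_i(y)>0$, since otherwise the right side is at least $1$. Then $y=\sum y_i\alpha_i^\vee$ with $y_i\gg R$.

The sum, with multiplicities, of the roots of $\mathfrak a_{\mathbb R}$ restricting to $\alpha_i$ is an $\mathbb F$-character. It therefore lies in $\mathfrak a$ and is a positive multiple of $\alpha_i^\vee$. So $\alpha_i^\vee\in\overline{\mathfrak c}$.

Take $b=2\rho\in\mathfrak c$. For a small constant $c>0$ we have $y-2cRb\in\overline{\mathfrak c}$, whence $\tau(y)\ge cR$. Now average Shi's estimate over $x\in L\Gamma/\Gamma$. ∎

**3.3. Lemma** (the open cell). *Uniformly in $b\in\mathfrak a$ and $g\in G$,*
$$T_{w_0}\psi_b(g)\ll\mu_b,\qquad T_{w_0}\psi_b(g)\le\mu_b\Big(1+C\sum_ie^{\eta\chi_i(H(g)-w_0b)}\Big).$$

*Proof.* The group $\Gamma_U$ acts freely on $\Gamma(w_0)/\Gamma_L$. Choose representatives $\gamma$ of the orbits, and write $\gamma\in Uw_0\exp(z_\gamma)L$. Unfolding (3.3) gives
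$$T'_{w_0}\varphi(g)=\sum_\gamma\int_U\varphi(guw_0\exp z_\gamma)\,du .$$
The group $M$ preserves $du$, centralizes $\mathfrak a$, and is normalized by $w_0$. So this expression is right $L$-invariant, and it equals $T_{w_0}\varphi(g)$.

Now $\psi_b(g)=\psi_0(g\exp b)$. Move $\exp b$ to the left past $w_0$, and substitute $u=\exp(w_0b)u'\exp(-w_0b)$. The Jacobian is $e^{2\rho(w_0b)}=e^{-2\rho(b)}$. Therefore
$$T_{w_0}\psi_b(g)=e^{-2\rho(b)}\,T_{w_0}\psi_0(g\exp(w_0b))\le e^{-2\rho(b)}(\Theta\psi_0)^L(g\exp(w_0b)).$$
The function $\Theta\psi_0$ is smooth, compactly supported and $K$-invariant, and its mean is $\mu_0$. Its boundedness gives the first estimate, and Lemma 3.2 gives the second. ∎

**3.4.** For $\beta\in\Sigma^+$ put $\kappa_\beta=\dim\mathfrak g_\beta+2\dim\mathfrak g_{2\beta}$. These numbers are constant on $W$-orbits, and $\rho(\alpha_j^\vee)=\kappa_{\alpha_j}$. For $\sigma\in\mathfrak a^*$ put $e_\sigma(g)=e^{(\rho+\sigma)(H(g))}$.

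The next lemma is the classical convergence of intertwining integrals, in the range we need.

**Lemma.** *Let $\mathbb F=\mathbb Q$. If $\sigma(\beta^\vee)>\kappa_\beta$ for all $\beta\in\Sigma^+$ with $w\beta<0$, then $T_we_\sigma\ll_\sigma e_{w\sigma}$.*

*Proof.* Let $\mathbb A$ be the ring of adeles. Choose a compact subgroup $\mathbf K=K\times K_f$ with $\mathbf G(\mathbb A)=\mathbf K\mathbf P(\mathbb A)$. Extend $H$, and with it $e_\sigma$, to $\mathbf G(\mathbb A)$ by $e^{-\chi_i(H(kp))}=|\chi_i(p)|_{\mathbb A}$.

Let $\mathbf U_w=\mathbf U\cap w\mathbf Uw^{-1}$. The Iwasawa decomposition and a change of variables give
$$\int_{\mathbf U(\mathbb A)/\mathbf U_w(\mathbb A)}e_\sigma(guw)\,du=c(w,\sigma)\,e_{w\sigma}(g),\qquad c(w,\sigma)\in(0,\infty].\tag{3.4}$$
We use two standard facts ([A, Lemma 7.1], [MW, II.1.6]). First, $c(w,\sigma)<\infty$ if $\sigma(\alpha_j^\vee)>\rho(\alpha_j^\vee)$ for all $j$. Second, if lengths add, Fubini's theorem gives
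$$c(w_1w_2,\sigma)=c(w_1,w_2\sigma)\,c(w_2,\sigma).$$

For $i\ne j$ and $u\in\mathbf U(\mathbb A)$ we have $us_j\in\mathbf Q_i(\mathbb A)$. Hence $e^{-\chi_i(H(us_j))}=|\chi_i(us_j)|_{\mathbb A}=1$. Thus $c(s_j,\sigma)$ depends only on $\sigma(\alpha_j^\vee)$, and by the first fact it is finite when $\sigma(\alpha_j^\vee)>\kappa_{\alpha_j}$.

For a reduced expression $w=s_{j_p}\cdots s_{j_1}$, the roots $s_{j_1}\cdots s_{j_{q-1}}\alpha_{j_q}$ are exactly the $\beta\in\Sigma^+$ with $w\beta<0$. The second fact and the hypothesis now give $c(w,\sigma)<\infty$.

It remains to compare (3.3) with (3.4). Let $\Omega_U$ be a bounded fundamental domain for $U/\Gamma_U$, and $K_U$ a compact open subgroup of the finite adelic points of $\mathbf U$. The finite components of the elements of $K_U\Gamma$ lie in a compact set, on which $H$ is bounded. Also $\Omega_U\times K_U$ maps to $\mathbf U(\mathbb A)/\mathbf U(\mathbb Q)$ with bounded multiplicity. Hence, for $g\in G$,
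$$T'_we_\sigma(g)\ll\int_{\mathbf U(\mathbb A)/\mathbf U(\mathbb Q)}\ \sum_{\gamma\in\mathbf U(\mathbb Q)w\mathbf P(\mathbb Q)/\mathbf P(\mathbb Q)}e_\sigma(gu\gamma)\,du,$$
where $\gamma$ is now embedded diagonally. The right side unfolds to (3.4). Averaging over $L/\Gamma_L$ finishes the proof. ∎

**3.5.** The following lemma chooses the parameter. The point is that a whole integral weight can be subtracted from $\rho$.

**Lemma.** *Let $w$ be intermediate. Choose $i$ with $w^{-1}\alpha_i>0$, which is possible since $w\ne w_0$, and put $\lambda=\rho-\chi_i$. Then:*

*(a) $\lambda(\beta^\vee)\ge\kappa_\beta$ for all $\beta\in\Sigma^+\smallsetminus\{\alpha_i\}$;*

*(b) $\lambda-w^{-1}\lambda$ is positive on $\mathfrak a^+\smallsetminus\{0\}$;*

*(c) for $\varepsilon>0$ and $\lambda_\varepsilon=(1+\varepsilon)\lambda$, uniformly in $b$ and $g$,*
$$T_w\psi_b(g)\ll_\varepsilon e^{-(\rho-w^{-1}\lambda_\varepsilon)(b)}\,e^{(\rho-\lambda_\varepsilon)(H(g))}.$$

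*Proof.* (a) We use induction on height. For simple $\beta\ne\alpha_i$ there is equality. If $\beta$ is not simple, write $\beta=s_j\beta'$ with $\beta'\in\Sigma^+$ of smaller height. Then
$$\beta^\vee=\beta'^\vee+p\,\alpha_j^\vee,\qquad p=-\alpha_j(\beta'^\vee)>0 .$$
If $\beta'\ne\alpha_i$, then (2.4) gives $\lambda(\beta^\vee)\ge\lambda(\beta'^\vee)\ge\kappa_{\beta'}=\kappa_\beta$.

If $\beta'=\alpha_i$, then $j\ne i$ and
$$\lambda(\beta^\vee)=\kappa_\beta-\chi_i(\alpha_i^\vee)+p\,\kappa_{\alpha_j}.$$
The form $\kappa_{\alpha_j}\alpha_j$ is an $\mathbb F$-character, namely the determinant of the Levi factor on $\mathfrak g_{\alpha_j}\oplus\mathfrak g_{2\alpha_j}$. It is thus an integral combination of $\chi_1,\dots,\chi_l$. Evaluating on $\alpha_i^\vee$ shows that the positive number $p\,\kappa_{\alpha_j}$ is an integer multiple of $\chi_i(\alpha_i^\vee)$. So $\lambda(\beta^\vee)\ge\kappa_\beta$.

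(b) Take a reduced expression $w^{-1}=s_{j_p}\cdots s_{j_1}$, and let $\beta_q=s_{j_1}\cdots s_{j_{q-1}}\alpha_{j_q}$. Telescoping gives
$$\lambda-w^{-1}\lambda=\sum_q\lambda(\beta_q^\vee)\,\alpha_{j_q}.$$
Since $w^{-1}\beta_q<0$, no $\beta_q$ equals $\alpha_i$, and by (a) all coefficients are positive. Every simple root occurs because $w$ is not degenerate.

(c) Put $\sigma=-w^{-1}\lambda_\varepsilon$. If $\beta\in\Sigma^+$ and $w\beta<0$, then $-w\beta\in\Sigma^+\smallsetminus\{\alpha_i\}$, so $\sigma(\beta^\vee)>\kappa_\beta$ by (a). Apply Lemma 3.4 to the inequality $\psi_b\ll e^{-(\rho+\sigma)(b)}e_\sigma$. ∎

## §4. Unipotent flows

**4.1.** In 4.1–4.3, $f=\exp Y$ is a nontrivial unipotent element. Let $d_i\ge1$ be the largest integer such that $Y^{d_i}\ne0$ on $V_i$. For $0<\delta<1$ put
$$B_\delta=\{gP:\ \|Y^{d_i}gv_i\|\ge\delta\|gv_i\|\ \text{ for all } i\}.$$

**Lemma.** *There are $c_0>0$ and $C_0\ge2$ such that $1-\nu(B_\delta)\ll\delta^{c_0}$, and such that for $gP\in B_\delta$, $|n|\ge C_0\delta^{-2}$ and every $i$,*
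$$e^{\chi_i(H(f^ng))}\ll(\delta|n|)^{-1}e^{\chi_i(H(g))},\tag{4.1}$$
$$\|Y^{d_i}f^ngv_i\|<\delta\|f^ngv_i\|.\tag{4.2}$$

*Proof.* The orbit $Kv_i$ spans $V_i$. Thus $k\mapsto\|Y^{d_i}kv_i\|^2$ is a nonzero real analytic function on the compact connected group $K$. The first claim is the standard sublevel set estimate for such functions.

Let $v=gv_i/\|gv_i\|$ and $d=d_i$. We have
$$Y^{d-1}f^nv=Y^{d-1}v+nY^dv,\qquad Y^df^nv=Y^dv.$$
The first identity gives $\|f^nv\|\gg\delta|n|$ once $\delta|n|$ is large, and by (2.5) this is (4.1). The second gives $\|Y^df^nv\|\ll1$, which implies (4.2) once $\delta^2|n|$ is large. ∎

The norms of $f^{\pm n}$ on $V_i$ grow polynomially, so (2.5) also gives
$$\|H(f^ng)-H(g)\|\ll\log|n|\qquad(g\in G,\ |n|\ge2).\tag{4.3}$$

**4.2.** Lemma 3.5(b) is useful only when the two targets being compared lie in nearly the same direction of $\mathfrak a^+$. We arrange this by subdividing the chamber. For each intermediate $w$, fix $i$ and $\lambda$ as in Lemma 3.5.

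**Lemma.** *There are $\tau\in(0,\frac18)$, $\varepsilon_0>0$ and a finite cover of $\mathfrak a^+$ by cones $\mathfrak d\subset\mathfrak a^+$ with the following property. For each $\mathfrak d$ and each intermediate $w$ there are $\theta,\theta'\in(0,1)$ with $\theta+\theta'=1+\tau$ such that, on $\mathfrak d$ and for $0<\varepsilon\le\varepsilon_0$,*
$$\rho+\lambda_\varepsilon\ge2(\theta+\tau)\rho,\qquad\rho-w^{-1}\lambda_\varepsilon\ge2(\theta'+\tau)\rho.\tag{4.4}$$

*Proof.* Work on the simplex $\{z\in\mathfrak a^+:2\rho(z)=1\}$, and put $p=\rho+\lambda$ and $p'=\rho-w^{-1}\lambda$. Since $\lambda$ and $\chi_i$ are dominant, $\frac12\le p\le1$. By Lemma 3.5(b) there is $\tau\in(0,\frac18)$ such that $p+p'\ge1+5\tau$ for all $w$.

At a point $z_0$ take $\theta=p(z_0)-2\tau$ and $\theta'=1+\tau-\theta$. Both lie in $(0,1)$, and $p'(z_0)\ge\theta'+2\tau$. So (4.4) holds strictly at $z_0$ for $\varepsilon=0$. Continuity and compactness complete the proof. ∎

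**4.3. Proposition.** *Let $Z_t\subset\mathcal A$ and $m_t=\int\psi_{Z_t}$, and suppose that $\sum_tm_t=\infty$. Then for almost every $x$,*
$$\sum_{t\le N}\Theta\psi_{Z_t}(f^tx)\sim\sum_{t\le N}m_t\qquad(N\to\infty).$$

*Proof.* Split $\mathcal A$ into finitely many parts, each contained in a set $a_0+\mathfrak d$. A part whose total mass over all $t$ is finite contributes an almost everywhere finite sum. So we may assume that all $Z_t$ lie in one set $a_0+\mathfrak d$.

Fix $N$ with $m=\sum_{t\le N}m_t>1$, and fix $\delta\in(0,1)$. Implied constants will not depend on $N$ or $\delta$. Put $\varphi_t(g)=1_{B_\delta}(gP)\psi_{Z_t}(g)$, and
$$S(x)=\sum_{t\le N}\Theta\psi_{Z_t}(f^tx),\qquad S'(x)=\sum_{t\le N}\Theta\varphi_t(f^tx).$$
Then $0\le S'\le S$, $\mu(S)=m$ and $\mu(S')=\nu(B_\delta)m$. We claim that
$$\mu(S'^2)\le m^2+O(\delta^{-2}m^{2-\eta}).\tag{4.5}$$

Expand the square. By (2.6), the pairs $(s,t)$ with $|t-s|<C_0\delta^{-2}$ contribute $O(\delta^{-2}m)$. For any other pair put $n=t-s$. By (3.1) and (3.2), its contribution is $\sum_wI_w(s,t)$, where
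$$I_w(s,t)=\int_{G/L}\varphi_s(g)\,T_w\varphi_t(f^ng)\,dg .$$

*Case 1: $w$ is degenerate.* Then $\Gamma(w)\subset\mathbf Q_i(\mathbb R)$ for some $i$. For $\ell\in L$ and $\gamma\in\Gamma(w)$, the vector $f^ng\ell\gamma v_i$ is proportional to $f^ngv_i$. If $gP\in B_\delta$, then (4.2) shows that $f^ng\ell\gamma P\notin B_\delta$. Hence $I_w(s,t)=0$.

*Case 2: $w=w_0$.* Use $\varphi_t\le\psi_{Z_t}$, Lemma 3.3 and (4.1) to get
$$I_{w_0}(s,t)\le m_sm_t+C(\delta|n|)^{-\eta}\sum_i\Big(\sum_{a\in Z_s}\mu_ae^{\eta\chi_i(a)}\Big)\Big(\sum_{b\in Z_t}\mu_be^{-\eta\chi_i(w_0b)}\Big).$$
The sum over $a$ is $O(m_s^{1-\eta/2})$. To see this, write
$$\mu_ae^{\eta\chi_i(a)}\asymp\mu_a^{1-\eta/2}\,e^{-\eta(\rho-\chi_i)(a)},$$
and note that $\mu_a\le m_s$ for $a\in Z_s$. If $l\ge2$, the last factor is summable over $\mathcal A$ by (2.4). If $l=1$, that factor is bounded, and the $\mu_a$ are distinct terms of a geometric progression.

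The same argument with the dominant form $-w_0(\rho-\chi_i)$ bounds the sum over $b$ by $O(m_t^{1-\eta/2})$.

The discrete Hardy–Littlewood–Sobolev inequality [HLP, Theorem 381] states that
$$\sum_{s\ne t}\frac{x_sy_t}{|s-t|^{\eta}}\ll\|x\|_p\|y\|_p,\qquad\frac1p=1-\frac\eta2 .$$
So the total contribution of $w_0$ is at most $m^2+O(\delta^{-1}m^{2-\eta})$.

*Case 3: $w$ is intermediate.* We have $\rho-\lambda_\varepsilon=\chi_i-\varepsilon\lambda$. If $gP\in B_\delta$ and $\psi_a(g)\ne0$, then (4.1) and (4.3) give
$$e^{(\rho-\lambda_\varepsilon)(H(f^ng))}\ll\delta^{-1}|n|^{-1+C_1\varepsilon}e^{(\rho-\lambda_\varepsilon)(a)},$$
with $C_1$ independent of $\varepsilon$. Fix $\varepsilon\le\varepsilon_0$ with $C_1\varepsilon\le\tau/2$. Lemma 3.5(c) yields
$$I_w(s,t)\ll\delta^{-1}|n|^{-1+\tau/2}\sum_{a\in Z_s}e^{-(\rho+\lambda_\varepsilon)(a)}\sum_{b\in Z_t}e^{-(\rho-w^{-1}\lambda_\varepsilon)(b)}.$$
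By (4.4), the sum over $a$ is
$$\ll\sum_{a\in Z_s}\mu_a^{\theta+\tau}\le m_s^\theta\sum_{a\in\mathcal A}\mu_a^\tau\ll m_s^\theta .$$
Likewise the sum over $b$ is $O(m_t^{\theta'})$.

The sequence $|n|^{-1+\tau/2}$, $n\ne0$, belongs to $\ell^q$ for $1/q=1-\tau$, and $\theta+\theta'+1/q=2$. By Young's inequality, the total contribution of $w$ is $O(\delta^{-1}m^{1+\tau})$. Since $1+\tau<2-\eta$, this proves (4.5).

It follows from (4.5) and Lemma 4.1 that
$$\|S-S'\|_1\ll\delta^{c_0}m,\qquad\|S'-m\|_2^2\ll\delta^{c_0}m^2+\delta^{-2}m^{2-\eta}.$$
Taking $\delta=m^{-\eta/4}$, we get $\|S/m-1\|_1\ll m^{-\eta'}$ for some $\eta'>0$.

Let $N_j$ be the first $N$ for which $m\ge j^{2/\eta'}$. Along this sequence the errors are summable, so $S/m\to1$ almost everywhere. The $m_t$ are bounded, so the ratio of the values of $m$ at $N_{j+1}$ and $N_j$ tends to $1$. Since $S$ and $m$ are monotone in $N$, the convergence holds along all $N$. ∎

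**4.4. Proof of Theorem 1.3.** If $\operatorname{Ad}f$ has an eigenvalue of modulus different from $1$, then $\|f^n\|\gg|n|$. Thus (ED) holds, and Theorem 1.1 applies.

Otherwise the semisimple part of $f$ has bounded powers, and the unipotent part $f_u$ is nontrivial. By (2.1), $\Delta(f^tx)-\Delta(f_u^tx)$ is uniformly bounded. So we may assume that $f$ is unipotent.

Let $\zeta_t=\sum_j\Theta_j\psi_{Z_{t,j}}$ be the function given by Lemma 2.4 for $z=r_t$. Then $\mu(\zeta_t)\asymp\Phi(r_t)$. Apply Proposition 4.3 to each cusp of infinite total mass; the other cusps contribute almost everywhere finite sums. We obtain
$$\sum_{t\le N}\zeta_t(f^tx)\sim\sum_{t\le N}\mu(\zeta_t)\quad\text{for almost every }x.$$
Since $1_{A(r_t)}\le\zeta_t$, this gives the upper bound in (1.1). The same argument with $z=r_t+D$, for which $\zeta_t\ll1_{A(r_t)}$, gives the lower bound. ∎

## §5. Sparse sequences and lattices of $\mathbb Q$-rank one

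**5.1.** The following alternative is essentially a theorem of L. Dor [D]; see also [H]. We include a proof.

**Lemma.** *Let $p_1,p_2,\dots$ be probability densities on a non-atomic standard probability space $(B,\nu)$. Then one of the following holds:*

*(a) there are pairwise disjoint sets $E_t$ with $\inf_t\int_{E_t}p_t\,d\nu>0$;*

*(b) there are $c_t\in(0,1]$ with $\sum_tc_t=\infty$ and $\int\sup_{t\ge T}c_tp_t\,d\nu\to0$ as $T\to\infty$.*

*Proof.* Let $\theta$ be the infimum of $\int\max_tc_tp_t\,d\nu$ over finitely supported probability vectors $(c_t)$.

Suppose $\theta=0$. For $j\ge1$ choose such a vector $c^{(j)}$ with integral at most $2^{-j-1}$. Then $c_t^{(j)}\le2^{-j-1}$ for all $t$. Put $c_t=2^{-t-1}+\sum_jc^{(j)}_t$. These numbers lie in $(0,1]$ and have infinite sum. If $T$ lies beyond the supports of $c^{(1)},\dots,c^{(j)}$, the integral in (b) is at most $2^{-T}+2^{-j}$.

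Suppose $\theta>0$. The sequences $(w_t)$ in $L^\infty(\nu)$ with $w_t\ge0$ and $\sum w_t\le1$ form a compact convex set in the product weak-$*$ topology. By the minimax theorem, for every $T$,
$$\max_w\min_{t\le T}\int w_tp_t\,d\nu=\min_c\int\max_{t\le T}c_tp_t\,d\nu\ge\theta .$$
So the compact convex subset defined by $\int w_tp_t\,d\nu\ge\theta$ for all $t$ is nonempty. Take an extreme point of it, and put $w_0=1-\sum w_t$ and $p_0=0$.

If some $w_t$ is not an indicator function, then two of the functions, say $w_s$ and $w_t$ with $s,t\ge0$, exceed some $\varepsilon>0$ on a common set of positive measure. Choose a nonzero function $\sigma$ supported there, with $|\sigma|\le\varepsilon$ and orthogonal to $p_s$ and $p_t$. The perturbations $(w_s\pm\sigma,w_t\mp\sigma)$ contradict extremality. Hence (a) holds. ∎

We now prove Theorem 1.5, so $l=1$. The implication (ii)$\Rightarrow$(i) holds because DL functions exist [KM, Proposition 5.1].

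**5.2. Proof of (iii)$\Rightarrow$(ii).** Let $E_t$ be as in Definition 1.4, and suppose that $\sum\Phi(r_t)=\infty$. Apply Lemma 2.4 with $z=r_t+D$. There are a cusp, sets $Z_t\subset\mathcal A$ and an infinite set $\mathcal N\subset\mathbb N$ such that, with $m_t=\int\psi_{Z_t}$,
$$\Theta\psi_{Z_t}\ll1_{A(r_t)},\qquad\sum_{t\le N}m_t\gg\sum_{t\le N}\Phi(r_t)\quad(N\in\mathcal N).$$
Put
$$\varphi_N(g)=\sum_{t\le N}1_{E_t}(gP)\,\psi_{Z_t}(f_tg),\qquad m(N)=\int\varphi_N=\sum_{t\le N}\nu(f_tE_t)\,m_t\asymp\sum_{t\le N}m_t .$$
The $E_t$ are disjoint, so $\varphi_N\ll1$. By Lemma 3.3, $T_{w_0}\varphi_N\ll m(N)$. Since $W=\{e,w_0\}$,
$$\|\Theta\varphi_N\|_2^2=\int\varphi_N^2+\int\varphi_N\,T_{w_0}\varphi_N\ll m(N)+m(N)^2 .$$
Thus the functions $S_N=\Theta\varphi_N/m(N)$ are bounded in $L^2(X)$ as $N\to\infty$.

We claim that $S_N\to1$ weakly. Let $\zeta\in C_c(X)$ and $\varepsilon>0$. The $K$-translates of $\zeta$ form a compact set in the uniform norm. So Lemma 3.2 gives $R$ such that $|\zeta^L-\mu(\zeta)|<\varepsilon$ outside the set $\{\chi_1\circ H\ge-R\}$. This set has finite measure in $G/L$ by (2.2), and $\varphi_N\ll1$. By (3.1),
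$$\Big|\int_XS_N\,\zeta\,d\mu-\mu(\zeta)\Big|\le\varepsilon+O_{\zeta,\varepsilon}\big(1/m(N)\big),$$
which proves the claim.

Consequently $\limsup_{N\in\mathcal N}S_N\ge1$ almost everywhere. Otherwise there would be $\theta<1$ and a set of positive measure on which $S_N\le\theta$ for all $N\in\mathcal N$ beyond a fixed value, contradicting weak convergence.

Finally, $S_N\ll R_N$ for $N\in\mathcal N$. This proves (ii) and the last assertion of the theorem. ∎

**5.3. Proof of (i)$\Rightarrow$(iii).** Suppose that $F$ is not sparse, and let $\Delta$ be any DL function. Put $p_t(kP)=e^{2\rho(H(f_tk))}$. By (2.3), alternative (b) of Lemma 5.1 holds for these densities.

Let $r_t$ be the least integer with $\Phi(r_t)\le c_t/2$. By (2.1), $\Phi(r_t)\asymp c_t$, so $\sum\Phi(r_t)=\infty$.

The functions $\psi_{Z_j}$ given by Lemma 2.4 for $z=r_t$ have integrals $O(c_t)$. By (2.6) they are supported in $\{e^{-2\rho\circ H}\le Cc_t\}$. Therefore $\sum_j\Theta_j1_{D_T}\ge1$ on $\bigcup_{t\ge T}f_t^{-1}A(r_t)$, where
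$$D_T=\{gL:\ e^{-2\rho(H(f_tg))}\le Cc_t\ \text{ for some }t\ge T\}.$$
For $g=k\exp(-z)$, the inequality defining $D_T$ reads $e^{-2\rho(z)}\le Cc_tp_t(kP)$. Since $\dim\mathfrak a=1$, formula (2.2) gives
$$\mu\Big(\bigcup_{t\ge T}f_t^{-1}A(r_t)\Big)\ll\int1_{D_T}\ll\int\sup_{t\ge T}c_tp_t\,d\nu\longrightarrow0 .$$
So almost no $x$ satisfies $\Delta(f_tx)\ge r_t$ infinitely often, and (i) fails. ∎

## §6. Groups of real rank one

**6.1.** Here $G/P$ is the visual boundary of the symmetric space. Put $z_t=f_t^{-1}o$ and $d_t=d(o,z_t)$, so that $\|f_sf_t^{-1}\|=d(z_s,z_t)$. The measure $\nu_t(E)=\nu(f_tE)$ is the visual measure from $z_t$. In terms of the Gromov product based at $o$,
$$p_t(\xi)=\frac{d\nu_t}{d\nu}(\xi)=e^{h(2(z_t|\xi)-d_t)},\qquad\frac{d\nu_s}{d\nu_t}\le e^{h\,d(z_s,z_t)}.\tag{6.1}$$
For a large fixed $R$, the shadows $O_t=\{\xi:(z_t|\xi)\ge d_t-R\}$ satisfy $\nu(O_t)\asymp e^{-hd_t}$ by the shadow lemma.

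**6.2. Proof of Theorem 1.6.** By Theorem 1.5 it suffices to show that sparseness is equivalent to (1.2).

Suppose that the $E_s$ are disjoint and $\nu_s(E_s)\ge\theta>0$. By (6.1), for every $t$,
$$\theta\sum_se^{-h\,d(z_s,z_t)}\le\sum_s\nu_t(E_s)\le1 .$$

Conversely, assume (1.2). We use the usual Carleson packing argument. If $O_s\cap O_t\ne\varnothing$ and $d_s\ge d_t$, hyperbolicity gives $(z_s|z_t)\ge d_t-O(1)$. This means $d(z_s,z_t)\le d_s-d_t+O(1)$. Hence
$$\sum_{s:\,d_s\ge d_t}\nu(O_s\cap O_t)\ll e^{-hd_t}\sum_se^{-h\,d(z_s,z_t)}\ll\nu(O_t).$$
So for every finite set $I$ we have $\int(\sum_{t\in I}1_{O_t})^2d\nu\ll\sum_{t\in I}\nu(O_t)$. By the Cauchy–Schwarz inequality,
$$\nu\Big(\bigcup_{t\in I}O_t\Big)\gg\sum_{t\in I}\nu(O_t).$$

By (6.1), $p_t\gg e^{hd_t}1_{O_t}$. Thus for finitely supported $c_t\ge0$,
$$\int\max_tc_tp_t\,d\nu\gg\int_0^\infty\nu\Big(\bigcup_{c_te^{hd_t}>y}O_t\Big)dy\gg\sum_tc_te^{hd_t}\nu(O_t)\gg\sum_tc_t .$$
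This excludes alternative (b) of Lemma 5.1, so $F$ is sparse. ∎

## §7. The space of lattices

**7.1. Proof of Theorem 1.7(a).** We may take the norm to be Euclidean. We use three known facts.

- $\Phi(z)\asymp e^{-nz}$ for $z\ge0$ [KM, Proposition 7.1].
- The lattices having a nonzero point in a Borel set $D\subset\mathbb R^n$ have measure at most $\operatorname{vol}D$ [Si].
- If $\operatorname{vol}D=\infty$, almost every lattice has infinitely many points in $D$ [Sc].

Suppose that $F$ is sparse and $\sum\Phi(r_t)=\infty$. We may assume $r_t\ge0$. The sets
$$D_t=\{v\ne0:\ \mathbb Rv\in E_t,\ \|f_tv\|\le e^{-r_t}\}$$
are bounded and pairwise disjoint, and $\operatorname{vol}D_t\asymp e^{-nr_t}\nu(f_tE_t)$. Their union has infinite volume, so almost every lattice meets infinitely many of them. This is the Borel–Cantelli property.

Suppose that $F$ is not sparse. Apply Lemma 5.1 to the densities $p_t(\mathbb Rv)=(\|v\|/\|f_tv\|)^n$, and define $r_t$ by $e^{-nr_t}=c_t$. Then $\sum\Phi(r_t)=\infty$. In polar coordinates,
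$$\operatorname{vol}\bigcup_{t\ge T}\{v:\|f_tv\|\le e^{-r_t}\}=\text{const}\cdot\int\sup_{t\ge T}c_tp_t\,d\nu\longrightarrow0 .$$
So almost no lattice satisfies $\Delta(f_t\Lambda)\ge r_t$ infinitely often. ∎

**7.2. Proof of Theorem 1.7(b).** Fix a bijection $\iota:\{0,1,2,3\}\to\{0,6\}^2$ with $\iota(0)=0$. If $t=\sum t_i4^i$ in base $4$, put $\pi_t=\sum4^i\iota(t_i)$ and
$$f_t(x,y)=(x+\pi_t\cdot y,\ y),\qquad x\in\mathbb R,\ y\in\mathbb R^2 .$$
If $i$ is the highest place at which $s$ and $t$ differ, then
$$\|\pi_s-\pi_t\|\ge6\cdot4^i-2(4^i-1)>4^{i+1}>|s-t|.$$
The element $f_sf_t^{-1}$ is conjugate under $SO(3)$ to $I+\|\pi_s-\pi_t\|E_{13}$. Taking $K=SO(3)$, we get $\|f_sf_t^{-1}\|\ge\|f^{s-t}\|$.

For $t<4^j$, the points $4^{-j}\pi_t$ lie in the four-corner Cantor set
$$\mathcal C=\Big\{\sum_{i\ge1}4^{-i}\epsilon_i:\ \epsilon_i\in\{0,6\}^2\Big\}.$$
This set is purely unrectifiable and has finite length. By Besicovitch's projection theorem [Ma, Theorem 18.1], the compact set $\mathcal C\cdot y\subset\mathbb R$ is null for almost every $y$. Dominated convergence gives
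$$\operatorname{vol}\bigcup_{t<4^j}\{v:\|f_tv\|\le1\}\le4^j\int_{\|y\|\le1}\big|\mathcal C\cdot y+[-4^{-j},4^{-j}]\big|\,dy=o(4^j).$$
If $F$ were sparse, the disjoint sets $D_t$ of 7.1, with $r_t=0$, would make this volume $\gg4^j$. So $F$ is not sparse, and part (a) applies. ∎

## §8. Concluding remarks and open questions

**8.1.** When the $\mathbb Q$-rank is at least two, we have not characterized the sequences for which the law holds for every DL function. Theorems 1.5 and 1.7 suggest asking whether the answer is sparseness on $G/\mathbf Q_i(\mathbb R)$ for every $i$. Our method leaves two obstacles. The sets $E_t$ would have to be chosen compatibly for the different $i$, and the intermediate cells would have to be summed without the one-parameter structure used in 4.3.

**8.2.** For a general sparse sequence, Theorem 1.5 bounds only $\limsup R_N$ from below. We do not know whether all of (1.1) holds in that generality.

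**8.3.** Our proofs use the geometry of the cusps. They do not decide whether arbitrary $K$-invariant targets, as considered in [KY1], are Borel–Cantelli for every unipotent flow.
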